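\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dproof}{\noindent Proof.\quad}
\newcommand{\fproof}{\hfill $\square$\bigskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ac}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\oV}{\overline V}
\newcommand{\uV}{\underline V}
\newcommand{\oH}{\overline H}
\newcommand{\uH}{\underline H}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

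\begin{document}

\title{Generalized Dynkin Games with Jumps\\ and Arbitrary Optional Payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dynkin game whose reward $\xi_\tau\one_{\{\tau\le\sigma\}}+\zeta_\sigma\one_{\{\sigma<\tau\}}$ is evaluated by the nonlinear expectation induced by a Backward Stochastic Differential Equation (BSDE) with jumps, in a general filtration. The square integrable processes $\xi,\zeta$ are only optional: we assume neither Mokobodzki's condition, nor path regularity, nor $\xi\le\zeta$. We prove that the game has a value at every stopping time if and only if
\[
\zeta_S\wedge\limsup_{t\downarrow S,\,t>S}\xi_t\ \le\ \xi_S\vee\liminf_{t\downarrow S,\,t>S}\zeta_t\quad\text{a.s. on }\{S<T\}
\]
for every stopping time $S$. This condition does not involve the driver. Whether it holds or not, each of the upper and lower values is the unique generalized solution of a doubly reflected BSDE. We also give the necessary and sufficient condition for the game with randomized stopping times and an arbitrary payoff for simultaneous stopping. Saddle points and an estimate of the gap between the two values complete the study.
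\end{abstract}

\noindent{\bf Key words:} Dynkin game, $g$-expectation, BSDEs with jumps, doubly reflected BSDEs, Mokobodzki's condition, randomized stopping times, comparison theorem.

\medskip
\noindent{\bf AMS subject classifications:} 60G40, 91A15, 60H10, 93E20.

\section{Introduction}

In the classical Dynkin game, two players choose stopping times $\tau,\sigma$ with values in $[0,T]$, and the second one pays to the first one the reward
\begin{equation}\label{reward0}
I(\tau,\sigma)=\xi_\tau\one_{\{\tau\le\sigma\}}+\zeta_\sigma\one_{\{\sigma<\tau\}},
\end{equation}
where $\xi\le\zeta$ are given processes. The criterion is $E[I(\tau,\sigma)]$. The existence of a value is known under Mokobodzki's condition (a difference of two nonnegative supermartingales lies between $\xi$ and $\zeta$) together with semicontinuity assumptions: see Bismut \cite{Bis}, Alario-Nazaret et al.\ \cite{ALM}, Kobylanski et al.\ \cite{KQC}. Lepeltier and Maingueneau \cite{LM} removed Mokobodzki's condition for right-continuous payoffs, and Cvitani\'c and Karatzas \cite{CK} related the game to doubly reflected BSDEs (DRBSDEs).

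Dumitrescu, Quenez and Sulem \cite{DQS} introduced the generalized Dynkin game, with criterion
\[
\Ec_{S,\tau\wedge\sigma}\big(I(\tau,\sigma)\big),
\]
where $\Ec$ is the conditional $g$-expectation of a BSDE with jumps. Their main theorem concerns right-continuous left-limited (RCLL) processes $\xi\le\zeta$ which satisfy Mokobodzki's condition. It states that the game has a value at each stopping time $S$, and that this value solves the DRBSDE.

This theorem has been extended in two directions. The first one keeps Mokobodzki's condition. Grigorova, Imkeller, Ouknine and Quenez \cite{GIOQ1} obtain the value in a general filtration when $\xi$ and $-\zeta$ are both right upper semicontinuous. For irregular barriers they pass to another game, played with ``stopping systems''. Klimsiak and Rzymowski \cite{KR1} obtain related results in the Brownian case when a semimartingale lies between the barriers. The second direction drops Mokobodzki's condition and keeps ordered RCLL barriers. This is done by Klimsiak \cite{K} for drivers depending only on $y$, and by Klimsiak and Rzymowski \cite{KR2} for the Brownian filtration.

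Unordered payoffs have been studied for the linear expectation. Laraki and Solan \cite{LS}, after Touzi and Vieille \cite{TV}, prove that right-continuous payoffs give a value in randomized stopping times. Guo \cite{Guo} gives necessary and sufficient conditions for equilibria in pure strategies.

In this paper, we determine exactly when the generalized Dynkin game has a value. The filtration is general, and $\xi,\zeta$ are arbitrary square integrable optional processes. Let $\hat\xi_t$ be the upper limit of $\xi$, and $\check\zeta_t$ the lower limit of $\zeta$, strictly to the right of $t$. We prove that the value exists at every stopping time if and only if
\begin{equation}\label{crit0}
\hat\xi_S\wedge\zeta_S\ \le\ \xi_S\vee\check\zeta_S\quad\text{a.s. on }\{S<T\},\ \text{for every stopping time }S
\end{equation}
(Theorem \ref{main}). Thus the only obstruction is a time $S$ at which both players prefer to stop just after $S$, and each wants to be first. Condition \eqref{crit0} holds if just one of the processes $\xi$, $-\zeta$ is right upper semicontinuous. In particular, Mokobodzki's condition and the order $\xi\le\zeta$ can both be deleted from the existence statement of \cite{DQS}. Condition \eqref{crit0} also follows from Mokobodzki's condition alone. Hence the solution of the irregular DRBSDE of \cite{GIOQ1} is the value of the game over ordinary stopping times.

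Moreover, we allow a third process $\chi$, paid when $\tau=\sigma$. For arbitrary $\chi$ and randomized stopping times, we obtain a necessary and sufficient condition of the same kind, expressed through the value of a $2\times2$ matrix game. It contains a nonlinear version of the theorem of Laraki and Solan. We have not found either criterion in the literature, even for $g=0$. We keep the Lipschitz and square integrable setting of \cite{DQS}; the merely integrable data and monotone drivers of \cite{K,KR1,KR2} are not covered.

Our proof shows that the upper and lower values solve DRBSDEs in a generalized sense, and then applies a comparison theorem for sub- and supersolutions. This plan is borrowed from the theory of viscosity solutions (see \cite{BS} for Dynkin games). The direct study of the two values goes back to \cite{LM}, and the one-period matrix game is the usual tool in discrete time \cite{RSV}. The main new step is the comparison theorem, which needs no regularity of the data.

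The paper is organized as follows. Section \ref{sec2} contains the notation and the known results that we use. In Section \ref{sec3}, we define generalized solutions of DRBSDEs and prove the comparison theorem. In Section \ref{sec4}, we characterize the upper and lower values, and derive the criterion and the existence of saddle points. Section \ref{sec5} estimates the gap between the two values. Some technical proofs are in the Appendix.

\section{Notation and definitions}\label{sec2}

Let $(\Omega,\Fc,P)$ be a probability space with a complete right-continuous filtration $(\Fc_t)_{0\le t\le T}$. It carries an $(\Fc_t)$-Brownian motion $W$ and an independent $(\Fc_t)$-Poisson random measure $N$ on ${\bf E}=\R^n\setminus\{0\}$, with compensator $\nu(de)dt$ and compensated measure $\tilde N$. The filtration need not be generated by $W$ and $N$.

\paragraph{Notation.}
\begin{itemize}
\item $\T_0$ is the set of stopping times with values in $[0,T]$, and $\T_S=\{\tau\in\T_0:\tau\ge S\}$.
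\item $\Sc^2$ is the set of optional processes $\phi$ with $E[\sup_t|\phi_t|^2]<\infty$. Inequalities between processes hold up to an evanescent set. By the section theorem, for optional processes it suffices to check them a.s.\ at each stopping time.
\item $L^2_\nu=L^2({\bf E},\nu)$, with scalar product $\langle\cdot,\cdot\rangle_\nu$ and norm $\|\cdot\|_\nu$.
\item A square integrable martingale $m$ has a unique decomposition $dm_t=Z_tdW_t+\int_{\bf E}k_t(e)\tilde N(dt,de)+dh_t$, with $h$ orthogonal to $W$ and $\tilde N$. We call $(Z,k)$ the \emph{integrands} of $m$.
\item For an optional process $\phi$ and $t<T$, we set
\[
\hat\phi_t:=\limsup_{s\downarrow t,\,s>t}\phi_s,\qquad \check\phi_t:=\liminf_{s\downarrow t,\,s>t}\phi_s .
\]
These processes are progressive \cite[IV.90]{DM}.
\end{itemize}

\begin{definition}[Lipschitz driver]
A \emph{Lipschitz driver} is a measurable map $g(\omega,t,y,z,k)$ on $\Omega\times[0,T]\times\R^2\times L^2_\nu$, predictable in $(\omega,t)$, such that $E\int_0^Tg(t,0,0,0)^2dt<\infty$ and, for some constant $L$,
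\[
|g(t,y,z,k)-g(t,y',z',k')|\le L\big(|y-y'|+|z-z'|+\|k-k'\|_\nu\big).
\]
\end{definition}

Throughout, $g$ is a Lipschitz driver which satisfies the usual condition for monotonicity \cite{QS,DQS,GIOQ2}.

\begin{assumption}\label{A}
There exist $\psi\in L^2_\nu$ and a measurable map $\gamma_t^{y,z,k,k'}\in L^2_\nu$, predictable in $(\omega,t)$, such that $\gamma\ge-1$, $|\gamma|\le\psi$ and
\[
g(t,y,z,k)-g(t,y,z,k')\ge\langle\gamma_t^{y,z,k,k'},k-k'\rangle_\nu .
\]
\end{assumption}

The driver $\tilde g(t,y,z,k):=-g(t,-y,-z,-k)$ then satisfies Assumption \ref{A} too.

For $\theta\in\T_0$ and $\eta\in L^2(\Fc_\theta)$, the BSDE
\[
-dX_t=g(t,X_t,Z_t,k_t)\one_{\{t\le\theta\}}dt-dm_t,\qquad X_T=\eta,
\]
has a unique solution, where $X\in\Sc^2$ is RCLL and $m$ is a square integrable martingale with integrands $(Z,k)$. For $S\le\theta$ we set $\Ec_{S,\theta}(\eta):=X_S$. This operator is time consistent and nondecreasing in $\eta$. The standard a priori estimates give, with a constant $c$ depending only on $L$ and $T$,
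\begin{gather}
|\Ec_{S,\theta}(\eta)-\Ec_{S,\theta}(\eta')|^2\le c\,E[|\eta-\eta'|^2\mid\Fc_S],\label{est1}\\
X_S^2+E\Big[\int_S^\theta g(t,X_t,Z_t,k_t)^2dt\,\Big|\,\Fc_S\Big]\le c\,E\Big[\eta^2+\int_0^Tg(t,0,0,0)^2dt\,\Big|\,\Fc_S\Big].\label{est2}
\end{gather}
We use the comparison theorem for BSDEs in the following form (see the Appendix).

\begin{lemma}\label{bsdecomp}
Let $S\le\theta$. Let $\Pi\in\Sc^2$ be RCLL and satisfy $-d\Pi_t=g(t,\Pi_t,Z_t,k_t)dt+dD_t-dm_t$ on $]S,\theta]$, where $m$ is a square integrable martingale with integrands $(Z,k)$ and $D\in\Sc^2$ is RCLL. If $D$ is nondecreasing (resp.\ nonincreasing), then $\Pi_S\ge\Ec_{S,\theta}(\Pi_\theta)$ (resp.\ $\le$).
\end{lemma}

\begin{lemma}\label{weight}
Let $\Lambda\in L^2(\Fc_T)$ be nonnegative. Let $M$ solve the BSDE with driver $L(|y|+|z|+\|k\|_\nu)$ and terminal condition $\Lambda$. Then $M_S\ge E[\Lambda\mid\Fc_S]$ and, for $S\le\theta$, $\eta\in L^2(\Fc_\theta)$ and each constant $\lambda\ge0$,
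\[
\Ec_{S,\theta}(\eta+\lambda M_\theta)\le\Ec_{S,\theta}(\eta)+\lambda M_S .
\]
\end{lemma}

\dproof The first assertion holds because the driver of $M$ is nonnegative. By the Lipschitz property of $g$, the process $\Ec_{\cdot,\theta}(\eta)+\lambda M$ satisfies the hypothesis of Lemma \ref{bsdecomp} with $D$ nondecreasing. \fproof

We fix three payoff processes $\xi,\zeta,\chi\in\Sc^2$. Only $\chi_T$ can be paid at time $T$, so we suppose without loss of generality that $\xi_T=\zeta_T=\chi_T$. We set
\[
\Theta:=\sup_t\,\max(|\xi_t|,|\zeta_t|,|\chi_t|).
\]
For $S\le\theta$ and $\eta\in L^2(\Fc_\theta)$, consider the one-player problem
\[
Q_{S,\theta}(\eta):=\essinf_{\sigma\in\T_S}\Ec_{S,\sigma\wedge\theta}\big(\zeta_\sigma\one_{\{\sigma<\theta\}}+\eta\one_{\{\sigma\ge\theta\}}\big).
\]
The map $Q_{S,\theta}$ is nondecreasing and satisfies \eqref{est1}. The next result is the characterization of nonlinear optimal stopping with an irregular reward by a reflected BSDE \cite[Sections 4 and 10]{GIOQ2}. It is applied to the driver $\tilde g\one_{\{t\le\theta\}}$ and the obstacle $-\zeta\one_{[0,\theta[}-\eta\one_{[\theta,T]}$.

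\begin{proposition}[\cite{GIOQ2}]\label{snell}
There exists $y\in\Sc^2$ such that $y_S=Q_{S,\theta}(\eta)$ for all $S\le\theta$, $y\le\zeta$ on $[0,\theta[$, and
\[
y_t=\eta+\int_t^\theta g(s,y_s,Z_s,k_s)ds-(m_\theta-m_t)-(A_\theta-A_t)-(B_{\theta-}-B_{t-}),\qquad t\le\theta .
\]
Here $m$ is a square integrable martingale with integrands $(Z,k)$, and $A,B\in\Sc^2$ are nondecreasing and RCLL, with $A$ predictable and $B$ purely discontinuous. On $]0,\theta]$, $dA$ is carried by $\{y_{t-}=\liminf_{s\uparrow t,\,s<t}\zeta_s\}$. On $[0,\theta[$, $B$ jumps only on $\{y=\zeta\}$.
\end{proposition}

\section{Doubly reflected BSDEs without Mokobodzki's condition}\label{sec3}

\subsection{Generalized solutions}

Suppose that at time $t$ the maximizer stops with probability $p$, the minimizer stops with probability $q$, and the continuation is worth $x$. The average payoff is
\[
b_t(p,q,x):=pq\,\chi_t+p(1-q)\,\xi_t+(1-p)q\,\zeta_t+(1-p)(1-q)\,x .
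\]
The value of this one-period game is
\[
\Phi_t(x):=\max_{p\in[0,1]}\min_{q\in[0,1]}b_t(p,q,x)=\operatorname{val}\begin{pmatrix}\chi_t&\xi_t\\ \zeta_t&x\end{pmatrix}.
\]
It is continuous in the four entries and lies between the smallest and the largest of them. It is nondecreasing and $1$-Lipschitz in $x$. If $\chi_t$ lies between $\xi_t$ and $\zeta_t$, the matrix has a saddle point with $p,q\in\{0,1\}$. Its value is then the median of $\xi_t,x,\zeta_t$ if $\xi_t\le\zeta_t$, and $\chi_t$ otherwise. In particular,
\begin{equation}\label{Phixi}
\Phi_t(x)=\xi_t\vee(\zeta_t\wedge x)\qquad\text{if }\chi_t=\xi_t .
\end{equation}
For $t<T$ we define
\begin{gather*}
\oH_t(x):=\Phi_t\big(\hat\xi_t\vee(\check\zeta_t\wedge x)\big),\qquad \uH_t(x):=\Phi_t\big(\check\zeta_t\wedge(\hat\xi_t\vee x)\big),\\
\rho_t:=\big(\Phi_t(\hat\xi_t)-\Phi_t(\check\zeta_t)\big)^+,
\end{gather*}
and we set $\rho_T:=0$. There are two cases:
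\begin{equation}\label{twocases}
\begin{aligned}
&\text{on }\{\hat\xi_t\le\check\zeta_t\}:&&\oH_t=\uH_t,\quad \rho_t=0;\\
&\text{on }\{\hat\xi_t>\check\zeta_t\}:&&\oH_t\equiv\Phi_t(\hat\xi_t),\quad \uH_t\equiv\Phi_t(\check\zeta_t),\quad \oH_t-\uH_t\equiv\rho_t .
\end{aligned}
\end{equation}

\begin{definition}[Generalized solutions]\label{defsol}
Let $H$ be $\oH$ or $\uH$. A process $u\in\Sc^2$ is an \emph{$H$-subsolution} if
\begin{itemize}
\item[(i)] $u_T\le\chi_T$;
\item[(ii)] $u_S\le\Ec_{S,\theta}(u_\theta)$ whenever $S\le\theta$ and $u\ge\xi+\varepsilon$ on $[S,\theta[$ for some constant $\varepsilon>0$;
\item[(iii)] $u_S\le H_S(\check u_S)$ a.s.\ on $\{S<T\}$, for all $S\in\T_0$.
\end{itemize}
A process $v\in\Sc^2$ is an \emph{$H$-supersolution} if
\begin{itemize}
\item[(i)] $v_T\ge\chi_T$;
\item[(ii)] $v_S\ge\Ec_{S,\theta}(v_\theta)$ whenever $S\le\theta$ and $v\le\zeta-\varepsilon$ on $[S,\theta[$ for some constant $\varepsilon>0$;
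\item[(iii)] $v_S\ge H_S(\hat v_S)$ a.s.\ on $\{S<T\}$, for all $S\in\T_0$.
\end{itemize}
An \emph{$H$-solution} is a process which is both.
\end{definition}

Conditions (ii) replace the Skorokhod conditions, in the spirit of the local solutions of \cite{HH,K,KR2}. Conditions (iii) govern the behavior just to the right of a stopping time. A solution need not be a semimartingale, nor have one-sided limits.

\subsection{Comparison theorem}

\begin{theorem}[Comparison theorem]\label{comp}
Let $H$ be $\oH$ or $\uH$. If $u$ is an $H$-subsolution and $v$ is an $H$-supersolution, then $u\le v$. In particular, there is at most one $H$-solution.
\end{theorem}

We first show that the one-period game is a strict contraction near the barriers. The idea, to let a player stop with a small additional probability, is reminiscent of Everett's treatment of recursive games \cite{Ev}.

\begin{lemma}\label{matrix}
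Fix $(\omega,t)$ and $\delta\in\,]0,2]$, and set $\delta':=\delta-\delta^2/8$. Let $u,v,x,x',M$ be real numbers such that
\[
|u|,|v|,|\chi_t|\le M,\qquad u\le\Phi_t(x),\qquad v\ge\Phi_t(x'),\qquad x-x'\le\delta M .
\]
If $u\le\xi_t+\delta M/2$ or $v\ge\zeta_t-\delta M/2$, then $u-v\le\delta'M$.
\end{lemma}

\dproof Suppose that $u\le\xi_t+\delta M/2$. Let $p$ be optimal for the continuation $x$, so that $b_t(p,1,x)\ge u$ and $b_t(p,0,x)\ge u$. Set $\kappa:=\delta/4$ and $p':=\kappa+(1-\kappa)p$. Then
\begin{align*}
b_t(p',1,x')&=\kappa\chi_t+(1-\kappa)\,b_t(p,1,x)\ \ge\ u-2\kappa M=u-\delta M/2,\\
b_t(p',0,x')&=\kappa\xi_t+(1-\kappa)\,b_t(p,0,x')\ \ge\ \kappa(u-\delta M/2)+(1-\kappa)(u-\delta M)=u-\delta'M .
\end{align*}
Since $\delta/2\le\delta'$, we get $v\ge\Phi_t(x')\ge u-\delta'M$. The other case follows by exchanging the players and changing all signs. \fproof

\noindent{\bf Proof of Theorem \ref{comp}.}
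Let $M$ be given by Lemma \ref{weight} with $\Lambda=1+\Theta+\sup_t|u_t|+\sup_t|v_t|$. It is RCLL and dominates $1,|u|,|v|,|\chi|$. Let $\delta\in[0,2]$ be the smallest nonnegative constant such that $u-v\le\delta M$. Suppose that $\delta>0$. Let $\delta'\in\,]0,\delta[$ be as in Lemma \ref{matrix}, and consider the optional set
\[
O:=\{u-v\le\delta'M\},
\]
which contains the graph of $T$.

Let $\tau\in\T_0$. On $\{\tau<T\}$, conditions (iii) read $u_\tau\le\Phi_\tau(x)$ and $v_\tau\ge\Phi_\tau(x')$, where $x,x'$ are the images of $\check u_\tau,\hat v_\tau$ under the same nondecreasing $1$-Lipschitz map. Hence
\begin{equation}\label{xx}
x-x'\le(\check u_\tau-\hat v_\tau)^+\le\Big(\liminf_{t\downarrow\tau,\,t>\tau}(u_t-v_t)\Big)^+ .
\end{equation}
As $M$ is right-continuous, $x-x'\le\delta M_\tau$. We apply Lemma \ref{matrix} at each $\tau$, and then the section theorem. Since $M\ge1$, this gives
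\begin{equation}\label{off}
u\ge\xi+\delta/2\quad\text{and}\quad v\le\zeta-\delta/2\qquad\text{outside }O .
\end{equation}

Let $S\in\T_0$ and $\theta:=\inf\{t\ge S: t\in O\}$. We claim that $\theta\in O$ a.s. On the event $\{\theta\notin O\}$, we have $\theta<T$, and $\theta$ is a limit from the right of points of $O$. By \eqref{xx} with $\tau=\theta$, we then have $x-x'\le\delta'M_\theta$. Thus $u_\theta-v_\theta\le\Phi_\theta(x)-\Phi_\theta(x')\le\delta'M_\theta$ a.s.\ on this event, which is therefore negligible.

By \eqref{off}, both conditions (ii) apply on $[S,\theta[$. With Lemma \ref{weight}, we obtain
\[
u_S\le\Ec_{S,\theta}(u_\theta)\le\Ec_{S,\theta}(v_\theta+\delta'M_\theta)\le\Ec_{S,\theta}(v_\theta)+\delta'M_S\le v_S+\delta'M_S .
\]
As $S$ is arbitrary, $u-v\le\delta'M$. This contradicts the minimality of $\delta$. Hence $\delta=0$. \fproof

\subsection{Links with the usual DRBSDE}

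Suppose in this subsection that $\chi=\xi\le\zeta$ and that Mokobodzki's condition holds, that is, a difference of two nonnegative strong supermartingales in $\Sc^2$ lies between $\xi$ and $\zeta$. By \cite[Section 3]{GIOQ1}, the DRBSDE then has a unique solution, which is that of \cite{DQS} in the setting of that paper. Its first component $Y\in\Sc^2$ has right limits and satisfies $\xi\le Y\le\zeta$, $Y_T=\xi_T$, $Y_S=\xi_S\vee(\zeta_S\wedge Y_{S+})$ on $\{S<T\}$, and
\[
-dY_t=g(t,Y_t,Z_t,k_t)dt+dA_t+dB_{t-}-dA'_t-dB'_{t-}-dm_t .
\]
The processes $A,B,A',B'\in\Sc^2$ are nondecreasing and RCLL, and $B,B'$ are purely discontinuous. The measure $dA$ is carried by $\{Y_{t-}=\limsup_{s\uparrow t,\,s<t}\xi_s\}$, and $B$ jumps only on $\{Y=\xi\}$. The symmetric conditions hold for $A',B'$ and $\zeta$.

\begin{proposition}\label{link}
The process $Y$ is both an $\oH$-solution and an $\uH$-solution.
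\end{proposition}

\dproof We have $\hat\xi_S\le Y_{S+}\le\check\zeta_S$. Hence $\oH_S(Y_{S+})=\uH_S(Y_{S+})=\Phi_S(Y_{S+})=Y_S$ by \eqref{Phixi}, which gives (iii). Suppose that $Y\ge\xi+\varepsilon$ on $[S,\theta[$. Then $A$ is constant on $[S,\theta]$ and $B$ has no jump on $[S,\theta[$. In particular $Y_S\le Y_{S+}$ on $\{S<\theta\}$. Apply Lemma \ref{bsdecomp} to the process equal to $Y_{t+}$ before $\theta$ and to $Y_\theta$ from $\theta$ on. It gives $Y_S\le\Ec_{S,\theta}(Y_\theta)$. The supersolution property is symmetric. \fproof

\section{Generalized Dynkin games and links with doubly reflected BSDEs}\label{sec4}

\subsection{Pure and randomized strategies}

For $\tau,\sigma\in\T_S$, the reward is
\[
I(\tau,\sigma):=\xi_\tau\one_{\{\tau<\sigma\}}+\zeta_\sigma\one_{\{\sigma<\tau\}}+\chi_\tau\one_{\{\tau=\sigma\}},
\]
and the criterion at time $S$ is $\Ec_{S,\tau\wedge\sigma}(I(\tau,\sigma))$. The game of \cite{DQS} is the case $\chi=\xi$.

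Following \cite{TV}, a \emph{randomized stopping time} after $S$ is a nondecreasing RCLL adapted process $F$ with $F_{0-}=0$, $F=0$ on $[0,S[$ and $F_T=1$. A stopping time $\tau$ is identified with $\one_{[\tau,T]}$. Given such strategies $F$ for the maximizer and $G$ for the minimizer, the survival probability and the cumulative payoff are
\begin{gather*}
R_t:=(1-F_t)(1-G_t),\\
C_t:=\int_{[0,t]}\xi_s(1-G_s)dF_s+\int_{[0,t]}\zeta_s(1-F_s)dG_s+\sum_{s\le t}\chi_s\Delta F_s\Delta G_s .
\end{gather*}
The three measures above add up to $-dR$, which has total mass one. Hence $|C|\le\Theta$. We introduce the driver
\[
g^{F,G}(t,x,z,k):=R_{t-}\,g\Big(t,\frac{x-C_{t-}}{R_{t-}},\frac z{R_{t-}},\frac k{R_{t-}}\Big)\one_{\{R_{t-}>0\}} .
\]
It is a Lipschitz driver which satisfies Assumption \ref{A}, with the same $L$ and $\psi$. Also, $|g^{F,G}(t,0,0,0)|\le|g(t,0,0,0)|+L\Theta$.

\begin{definition}[Criterion]
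Let $X^{F,G}$ solve the BSDE with driver $g^{F,G}$, terminal time $T$ and terminal condition $C_T$. The criterion at time $S$ is $J_S(F,G):=X^{F,G}_S$.
\end{definition}

\begin{remark}
For stopping times, $J_S=\Ec_{S,\tau\wedge\sigma}(I(\tau,\sigma))$. For $g=0$, $J_S=E[C_T\mid\Fc_S]$ is the criterion of \cite{TV,LS}. In general, $g$ acts on the continuation value $(X-C)/R$, and the players' lotteries are averaged linearly as they occur. For nonlinear $g$ this is a modelling choice, which may differ from averaging the pure criteria at time $S$. The results for stopping times do not depend on it.
\end{remark}

We treat two games at once. In each of them, $\Ac_S$ denotes the set of strategies at time $S$.
\begin{itemize}
\item[{\bf (P)}] $\Ac_S=\T_S$, and $\xi\wedge\zeta\le\chi\le\xi\vee\zeta$. This includes $\chi=\xi$ with arbitrary $\xi,\zeta$.
\item[{\bf (R)}] $\Ac_S$ is the set of all randomized stopping times after $S$, and $\chi$ is arbitrary.
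\end{itemize}
The upper and lower value functions are
\[
\oV(S):=\essinf_{G\in\Ac_S}\esssup_{F\in\Ac_S}J_S(F,G),\qquad \uV(S):=\esssup_{F\in\Ac_S}\essinf_{G\in\Ac_S}J_S(F,G).
\]
The game \emph{has a value} at $S$ if $\oV(S)=\uV(S)$ a.s.

Exchanging the players and replacing $(\xi,\zeta,\chi,g)$ by $(-\zeta,-\xi,-\chi,\tilde g)$ turns $(\oV,\uV)$ into $(-\uV,-\oV)$. The words ``by symmetry'' refer to this transformation.

\subsection{Characterization of the upper and lower value functions}

\begin{theorem}[Characterization]\label{carac}
There exist a unique $\oH$-solution $\overline Y$ and a unique $\uH$-solution $\underline Y$. In both games {\rm (P)} and {\rm (R)}, we have, for each $S\in\T_0$,
\[
\oV(S)=\overline Y_S\quad\text{and}\quad\uV(S)=\underline Y_S\qquad\text{a.s.}
\]
\end{theorem}

The proof relies on four lemmas. In them, $(U,H)$ stands for either $(\oV,\oH)$ or $(\uV,\uH)$. Let $\Ac_{S+}$ be the set of $F\in\Ac_S$ with $F_S=0$ on $\{S<T\}$. We define $U^+(S)$ as $U(S)$, with $\Ac_{S+}$ in place of $\Ac_S$.

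For $F\in\Ac_S$ and $\theta\in\T_S$, we define two conditional strategies $F^\theta\in\Ac_\theta$ and $F^+\in\Ac_{S+}$ by
\[
F^\theta:=\frac{F-F_{\theta-}}{1-F_{\theta-}}\one_{[\theta,T]},\qquad F^+:=\frac{F-F_S}{1-F_S}\one_{[S,T]} .
\]
When a denominator vanishes, we take the strategy which stops at $T$.

\begin{lemma}\label{basic}
Let $S\in\T_0$, $\theta\in\T_S$, $F,G\in\Ac_S$ and $X=X^{F,G}$.
\begin{itemize}
\item[(a)] If two pairs of strategies agree on an event of $\Fc_S$, so do their criteria. Moreover, $U(S)=U(S')$ a.s.\ on $\{S=S'\}$, for all $S'\in\T_0$.
\item[(b)] We have $X_\theta=C_{\theta-}+R_{\theta-}J_\theta(F^\theta,G^\theta)$. On $\{S<T\}$, we have $J_S(F,G)=b_S\big(F_S,G_S,J_S(F^+,G^+)\big)$. If $R_\theta=0$ a.s., then $X_\theta=C_T$.
\item[(c)] There exists $K_S\in L^2(\Fc_S)$, independent of $F,G,\theta$, such that $|J_S(F,G)|\le K_S$ and
\[
\big|J_S(F,G)-E[X_\theta\mid\Fc_S]\big|\le e(S,\theta):=K_S\,E[\theta-S\mid\Fc_S]^{1/2}.
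\]
\end{itemize}
\end{lemma}

\dproof (a) The first assertion follows from uniqueness for BSDEs. On $\{S=S'\}\in\Fc_S\cap\Fc_{S'}$, each strategy of $\Ac_S$ agrees with one of $\Ac_{S'}$ (stop at $T$ outside this event), and conversely. This gives the second assertion.

(b) Let $R',C',X'$ be associated with $(F^\theta,G^\theta)$. On $[\theta,T]$, we have $R=R_{\theta-}R'$ and $C=C_{\theta-}+R_{\theta-}C'$. Thus, for $t>\theta$,
\[
g^{F,G}(t,C_{\theta-}+R_{\theta-}x,R_{\theta-}z,R_{\theta-}k)=R_{\theta-}\,g^{F^\theta,G^\theta}(t,x,z,k).
\]
Hence $C_{\theta-}+R_{\theta-}X'$ solves the same BSDE as $X$ on $[\theta,T]$, which proves the first formula. The same argument gives $X_S=C_S+R_SJ_S(F^+,G^+)$, which is the second one. If $R_\theta=0$, then $C_T=C_\theta$ and the driver vanishes after $\theta$.

(c) Apply \eqref{est2} to $g^{F,G}$, and use the Cauchy--Schwarz inequality. \fproof

\begin{lemma}\label{paste}
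Let $S\le\theta$. Let $\Psi$ be a nondecreasing map from $L^2(\Fc_\theta)$ to random variables, continuous from $L^2$ to convergence in probability. Suppose that
\begin{equation}\label{hyp}
J_S(F,G)\ge\Psi\big(J_\theta(F,G^\theta)\big)\qquad\text{for all }F\in\Ac_\theta,\ G\in\Ac_S .
\end{equation}
Then $U(S)\ge\Psi(U(\theta))$. If $\theta>S$ on $\{S<T\}$ and \eqref{hyp} holds only for $G\in\Ac_{S+}$, then $U^+(S)\ge\Psi(U(\theta))$.
\end{lemma}

\dproof Strategies of $\Ac_\theta$ can be pasted along events of $\Fc_\theta$. By Lemma \ref{basic}(a), the two families considered below are therefore directed upwards. By Lemma \ref{basic}(c), they are dominated in $L^2$.

For $U=\uV$, choose $F^n\in\Ac_\theta$ such that $w_n:=\essinf_{G\in\Ac_\theta}J_\theta(F^n,G)$ increases to $\uV(\theta)$. By \eqref{hyp}, $J_S(F^n,G)\ge\Psi(w_n)$ for all $G$. Hence $\uV(S)\ge\Psi(w_n)$, and we let $n\to\infty$.

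For $U=\oV$, fix $G$. Choose $F^n\in\Ac_\theta$ such that $J_\theta(F^n,G^\theta)$ increases to $\esssup_{F\in\Ac_\theta}J_\theta(F,G^\theta)$, which is at least $\oV(\theta)$. By \eqref{hyp}, $\esssup_FJ_S(F,G)\ge\Psi(\oV(\theta))$, and $G$ is arbitrary.

The last assertion is proved in the same way, since then $\Ac_\theta\subset\Ac_{S+}$. \fproof

\begin{lemma}\label{global}
For $S\le\theta$, we have $U(S)\ge Q_{S,\theta}(U(\theta))$.
\end{lemma}

\dproof By Lemma \ref{paste}, it suffices to prove \eqref{hyp} for $\Psi=Q_{S,\theta}$. Let $F\in\Ac_\theta$, $G\in\Ac_S$ and $\eta:=J_\theta(F,G^\theta)$. Let $y,m,A,B$ be given by Proposition \ref{snell}.

Let $G'$ and $B'$ be equal to $G$ and $B$ on $[0,\theta[$, and to $G_{\theta-}$ and $B_{\theta-}$ on $[\theta,T]$. On $[0,\theta]$, the process $y':=y+\Delta B'$ is RCLL, with $y'_\theta=\eta$ and
\[
dy'_t=-g(t,y_t,Z_t,k_t)dt+dm_t+dA_t+dB'_t .
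\]
Set $\Pi_t:=\int_{[0,t]}\zeta_s\,dG'_s+(1-G'_t)y'_t$. Since $F=0$ before $\theta$, we have $\Pi=C+Ry'$ on $[S,\theta[$. By Lemma \ref{basic}(b), $\Pi_\theta=C_{\theta-}+R_{\theta-}\eta=X^{F,G}_\theta$. We integrate by parts on $]S,\theta]$. As $B'$ is purely discontinuous, $\Delta B'\,dG'=\Delta G'\,dB'$, and we get
\begin{align*}
d\Pi_t&=(\zeta_t-y'_t)dG'_t+R_{t-}dy'_t\\
&=-R_{t-}g(t,y_t,Z_t,k_t)dt+R_{t-}dm_t+\big[(\zeta_t-y_t)dG'_t+(1-G'_t)dB'_t+R_{t-}dA_t\big].
\end{align*}
The bracket is a nonnegative measure, because $dG'$ is carried by $[0,\theta[$, where $y\le\zeta$. Moreover, $R_{t-}g(t,y_t,Z_t,k_t)=g^{F,G}(t,\Pi_t,R_{t-}Z_t,R_{t-}k_t)$ for a.e.\ $t$. Lemma \ref{bsdecomp} for the driver $g^{F,G}$ thus gives $\Pi_S\le X_S^{F,G}$.

Finally, $\Pi_S=G_S\zeta_S+(1-G_S)y'_S\ge y_S$ on $\{S<\theta\}$, and $\Pi_S=\eta=y_S$ on $\{S=\theta\}$. Hence $J_S(F,G)\ge y_S=Q_{S,\theta}(\eta)$. \fproof

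We write $\theta_n\searrow S$ if $(\theta_n)$ is a nonincreasing sequence in $\T_S$ which converges to $S$, with $\theta_n>S$ on $\{S<T\}$. In this case, $e(S,\theta_n)\to0$ a.s.

\begin{lemma}\label{local}
For each $S\in\T_0$, we have $|U(S)|\le\Theta$. If $\theta_n\searrow S$ and $U(\theta_n)\to\ell$ a.s.\ on $\{S<T\}$, then $U(S)=H_S(\ell)$ a.s.\ on $\{S<T\}$.
\end{lemma}

\dproof We have $U(S)=\chi_T$ on $\{S=T\}$. In what follows we work on $\{S<T\}$.

\smallskip
\emph{Step 1: $U(S)=\Phi_S(U^+(S))$.} Choosing $F\in\Ac_S$ amounts to choosing separately $F^+\in\Ac_{S+}$ and an $\Fc_S$-measurable variable $p=F_S$. The latter takes values in $\{0,1\}$ in game (P), and in $[0,1]$ in game (R). The same holds for $G$. The map $x\mapsto b_S(p,q,x)$ is continuous and nondecreasing, and so are its minimum in $q$ and its maximum in $p$. These maps thus commute with essential suprema and infima. By Lemma \ref{basic}(b),
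\[
\uV(S)=\max_p\min_qb_S\big(p,q,\uV^+(S)\big),\qquad \oV(S)=\min_q\max_pb_S\big(p,q,\oV^+(S)\big).
\]
This is the claim, since in game (P) the matrix has a pure saddle point.

\smallskip
\emph{Step 2: we have}
\begin{equation}\label{bounds}
\hat\xi_S\le\oV^+(S)\le\hat\xi_S\vee\check\zeta_S,\qquad \hat\xi_S\wedge\check\zeta_S\le\uV^+(S)\le\check\zeta_S .
\end{equation}
By symmetry, it suffices to prove the two lower bounds. By Lemma \ref{section} in the Appendix, there exist $\tau_n\searrow S$ such that a.s.\ $\xi_{\tau_n}\to\hat\xi_S$ and $\tau_{n+1}<\tau_n$ for large $n$.

Fix $G\in\Ac_{S+}$, and let the maximizer stop at $\tau_n$. Then $R_{\tau_n}=0$ and $C_T\ge\xi_{\tau_n}-2\Theta G_{\tau_n}$. By Lemma \ref{basic}(b) and (c),
\[
\esssup_{F\in\Ac_{S+}}J_S(F,G)\ge E[\xi_{\tau_n}-2\Theta G_{\tau_n}\mid\Fc_S]-e(S,\tau_n).
\]
Since $G_{\tau_n}\to G_S=0$, the right-hand side tends to $\hat\xi_S$ by dominated convergence. Hence $\oV^+(S)\ge\hat\xi_S$.

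For the lower value, set
\[
a_n:=\min_{n\le j<2n}\xi_{\tau_j}\wedge\inf_{S<t\le\tau_n}\zeta_t,
\]
so that $|a_n|\le\Theta$ and $a_n\to\hat\xi_S\wedge\check\zeta_S$. In game (P), take $F^n=\one_{[\tau_n,T]}$. Since $\chi\ge\xi\wedge\zeta$, we have $C_T\ge a_n$ for every $G\in\Ac_{S+}$. In game (R), we spread the stopping to avoid ties, as in \cite{LS}, and take $F^n=\frac1n\sum_{n\le j<2n}\one_{[\tau_j,T]}$. The largest jump $r_n$ of $F^n$ equals $1/n$ for large $n$. As $\sum_s\Delta F^n_s\Delta G_s\le r_n$, we have $C_T\ge a_n-2\Theta r_n$ for every $G\in\Ac_{S+}$. In both games $R_{\tau_n}=0$. Setting $r_n=0$ in game (P), we get
\[
\uV^+(S)\ge E[a_n-2\Theta r_n\mid\Fc_S]-e(S,\tau_n)\longrightarrow\hat\xi_S\wedge\check\zeta_S .
\]
This proves \eqref{bounds}. Together with Step 1, it gives $|U(S)|\le\Theta$ for every $S$.

\smallskip
\emph{Step 3: we have}
\begin{equation}\label{bounds2}
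\check\zeta_S\wedge\ell\ \le\ U^+(S)\ \le\ \hat\xi_S\vee\ell .
\end{equation}
Set $z_n:=\inf_{S<t<\theta_n}\zeta_t$, with $\inf\emptyset=+\infty$. Let $F\in\Ac_{\theta_n}$ and $G\in\Ac_{S+}$. By Lemma \ref{basic}(b),
\[
X^{F,G}_{\theta_n}=\int_{]S,\theta_n[}\zeta_t\,dG_t+(1-G_{\theta_n-})J_{\theta_n}(F,G^{\theta_n})\ \ge\ z_n\wedge J_{\theta_n}(F,G^{\theta_n}).
\]
By Lemma \ref{basic}(c), Lemma \ref{paste} applies with $\Psi(\eta)=E[z_n\wedge\eta\mid\Fc_S]-e(S,\theta_n)$. It gives
\[
U^+(S)\ge E[z_n\wedge U(\theta_n)\mid\Fc_S]-e(S,\theta_n).
\]
Now $z_n\to\check\zeta_S$ and $|U(\theta_n)|\le\Theta$. Also, $\ell$ is $\Fc_S$-measurable, since the filtration is right-continuous. The lower bound in \eqref{bounds2} follows by dominated convergence, and the upper bound by symmetry.

\smallskip
Combining \eqref{bounds} and \eqref{bounds2}, we obtain
\[
\oV^+(S)=\hat\xi_S\vee(\check\zeta_S\wedge\ell)\quad\text{if }U=\oV,\qquad \uV^+(S)=\check\zeta_S\wedge(\hat\xi_S\vee\ell)\quad\text{if }U=\uV .
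\]
The result then follows from Step 1. \fproof

\noindent{\bf End of proof of Theorem \ref{carac}.}
We first aggregate the family $U$. Let $\phi_t:=U(t)$ for rational $t\in[0,T]$, and $\phi_t:=+\infty$ otherwise. This process is optional, and $|\check\phi|\le\Theta$ on $[0,T[$. Let $S\in\T_0$. By Lemma \ref{section}, there exist $\theta_n\searrow S$ with $\phi_{\theta_n}\to\check\phi_S$ on $\{S<T\}$. On this event, $\theta_n$ is rational for large $n$, and then $\phi_{\theta_n}=U(\theta_n)$ by Lemma \ref{basic}(a). Lemma \ref{local} gives $U(S)=H_S(\check\phi_S)$ on $\{S<T\}$.

Let $Y$ be the optional projection of the progressive process $H_t(\check\phi_t)\one_{\{t<T\}}+\chi_T\one_{\{t=T\}}$. Then $Y_S=U(S)$ for all $S\in\T_0$. Moreover, $|Y_S|\le E[\Theta\mid\Fc_S]$, so that $Y\in\Sc^2$ by Doob's inequality.

We now check that $Y$ is an $H$-solution. Clearly $Y_T=\chi_T$. Lemma \ref{section} applied to $Y$, together with Lemma \ref{local}, gives
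\[
Y_S=H_S(\hat Y_S)=H_S(\check Y_S)\qquad\text{on }\{S<T\}.
\]
This proves both conditions (iii). Suppose next that $Y\le\zeta-\varepsilon$ on $[S,\theta[$. Let $y,A,B$ be given by Proposition \ref{snell} with $\eta=Y_\theta$. By Lemma \ref{global} and the section theorem, $y\le Y$ on $[0,\theta]$. Hence $y\le\zeta-\varepsilon$ on $[S,\theta[$. It follows that $A$ is constant on $[S,\theta]$ and that $B$ has no jump on $[S,\theta[$. Thus $y$ solves the non reflected BSDE on $[S,\theta]$, and
\[
Y_S\ge y_S=\Ec_{S,\theta}(Y_\theta).
\]
The other condition (ii) follows by symmetry, since Lemma \ref{global} holds for both value functions.

Game (R) is defined for all $\xi,\zeta,\chi$, so an $H$-solution always exists. It is unique by Theorem \ref{comp}. \fproof

\begin{remark}
By Theorem \ref{carac}, randomization changes neither value when $\chi$ lies between $\xi$ and $\zeta$.

The theorem also gives the two values over stopping times when $\chi$ is arbitrary, by a reduction used in \cite{Guo}. Given $\tau$ and $\sigma$, let $\tau'$ be equal to $\tau$ on $\{\tau<\sigma\}$, to $\sigma$ on $\{\tau\ge\sigma,\ \chi_\sigma\ge\zeta_\sigma\}$, and to $T$ elsewhere. Then $\tau'\wedge\sigma=\tau\wedge\sigma$ and
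\[
I(\tau',\sigma)=\xi_\tau\one_{\{\tau<\sigma\}}+(\zeta\vee\chi)_\sigma\one_{\{\sigma\le\tau\}}\ge I(\tau,\sigma).
\]
Hence the upper value over stopping times is the $\oH$-solution for the payoffs $(\xi,\zeta\vee\chi,\zeta\vee\chi)$. By symmetry, the lower value is the $\uH$-solution for $(\xi\wedge\chi,\zeta,\xi\wedge\chi)$.
\end{remark}

\subsection{Existence of the value function}

We can now prove our main result.

\begin{theorem}[Existence of the value function]\label{main}
Let $g$ be a Lipschitz driver satisfying Assumption \ref{A}, and let $\xi,\zeta,\chi\in\Sc^2$. In each of the games {\rm (P)} and {\rm (R)}, the following assertions are equivalent.
\begin{itemize}
\item[(i)] The game has a value at every $S\in\T_0$.
\item[(ii)] For every $S\in\T_0$, we have, a.s.\ on $\{S<T\}$,
\begin{equation}\label{crit}
\operatorname{val}\begin{pmatrix}\chi_S&\xi_S\\ \zeta_S&\hat\xi_S\end{pmatrix}\ \le\ \operatorname{val}\begin{pmatrix}\chi_S&\xi_S\\ \zeta_S&\check\zeta_S\end{pmatrix}.
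\end{equation}
\end{itemize}
The value is then the process $Y:=\overline Y=\underline Y$. For the reward \eqref{reward0}, that is for $\chi=\xi$, inequality \eqref{crit} is equivalent to
\[
\hat\xi_S\wedge\zeta_S\le\xi_S\vee\check\zeta_S .
\]
\end{theorem}

\dproof Assertion (ii) means that $\rho_S=0$ a.s.\ for all $S$. If it holds, then $\oH_S=\uH_S$ a.s.\ for all $S$ by \eqref{twocases}. The two notions of solution then coincide, and $\overline Y=\underline Y$ by uniqueness. This gives (i) by Theorem \ref{carac}.

Conversely, Theorem \ref{carac} and \eqref{twocases} show that
\begin{equation}\label{gap}
\oV(S)-\uV(S)=\rho_S\qquad\text{a.s. on }\{S<T,\ \hat\xi_S>\check\zeta_S\},
\end{equation}
while $\rho_S=0$ outside this event. Hence (i) implies (ii).

If $\chi=\xi$, then by \eqref{Phixi} inequality \eqref{crit} reads $\zeta_S\wedge\hat\xi_S\le\xi_S\vee(\zeta_S\wedge\check\zeta_S)$. The left-hand side is at most $\zeta_S$, so this is equivalent to $\zeta_S\wedge\hat\xi_S\le\xi_S\vee\check\zeta_S$. \fproof

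\begin{corollary}\label{cor}
The game has a value at every stopping time in each of the following cases.
\begin{itemize}
\item[(a)] Game {\rm (P)} with $\chi=\xi$, if $\hat\xi\le\xi$ or $\check\zeta\ge\zeta$.
\item[(b)] Game {\rm (P)} or {\rm (R)}, if some process with right limits lies between $\xi$ and $\zeta$, with $\xi\le\zeta$.
\item[(c)] Game {\rm (R)}, if $\hat\xi\le\xi$ and $\check\zeta\ge\zeta$.
\end{itemize}
If $\chi=\xi\le\zeta$ and Mokobodzki's condition holds, then the game over stopping times has a value, equal to the first component of the solution of the DRBSDE. No regularity of $\xi$ and $\zeta$ is needed.
\end{corollary}

\dproof Case (a) is immediate. In case (b), we have $\hat\xi\le\check\zeta$, and $\Phi$ is nondecreasing. In case (c), it suffices to check that $\Phi_S(\xi_S)\le\Phi_S(\zeta_S)$. This is clear if $\xi_S\le\zeta_S$. Otherwise, for every $x\in[\zeta_S,\xi_S]$, the matrix has a pure saddle point whose value is the median of $\zeta_S,\chi_S,\xi_S$, and the two sides are equal. The last assertion follows from Proposition \ref{link} and Theorem \ref{carac}. \fproof

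\begin{remark}
The last assertion contains the main theorem of \cite{DQS}, and removes the semicontinuity assumptions from its extension in \cite{GIOQ1}. Case (c) is the nonlinear counterpart, on a finite horizon, of the theorem of \cite{LS}.

Condition \eqref{crit} can fail for ordered deterministic payoffs. Take $\chi=\xi$, $\xi_0=-1$, $\zeta_0=1$ and $\xi_t=\zeta_t=\sin(1/t)$ for $t>0$. Then $\oV(0)=1$ and $\uV(0)=-1$, for every driver, with or without randomization.
\end{remark}

\subsection{Saddle points}

A process $\phi$ is \emph{left upper semicontinuous (l.u.s.c.) along stopping times} if $\limsup_n\phi_{\tau_n}\le\phi_\tau$ a.s.\ whenever $\tau_n\uparrow\tau$ in $\T_0$. We now show that saddle points also exist without Mokobodzki's condition.

\begin{theorem}[Existence of $S$-saddle points]
Suppose that $\chi=\xi\le\zeta$, $\hat\xi\le\xi$, $\check\zeta\ge\zeta$, and that $\xi$ and $-\zeta$ are l.u.s.c.\ along stopping times. Let $Y$ be the value process and $S\in\T_0$. Let $\tau^*$ and $\sigma^*$ be the nondecreasing limits of
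\[
\tau^n:=\inf\{t\ge S:Y_t\le\xi_t+1/n\},\qquad\sigma^n:=\inf\{t\ge S:Y_t\ge\zeta_t-1/n\}.
\]
Then, for all $\tau,\sigma\in\T_S$,
\[
\Ec_{S,\tau\wedge\sigma^*}\big(I(\tau,\sigma^*)\big)\le Y_S\le\Ec_{S,\tau^*\wedge\sigma}\big(I(\tau^*,\sigma)\big).
\]
In particular, $(\tau^*,\sigma^*)$ is a saddle point at time $S$.
\end{theorem}

\dproof By \eqref{Phixi}, we have $\xi\le Y\le\zeta$. We claim that $Y_{\tau^n}\le\xi_{\tau^n}+1/n$ a.s. Where this fails, $\tau^n<T$ and $\tau^n$ is a limit from the right of times at which $Y\le\xi+1/n$. At $\tau^n$ we then have $\check Y\le\hat\xi+1/n$, whence $Y=\oH(\check Y)\le\xi\vee\hat\xi\vee\check Y\le\xi+1/n$, a contradiction. Similarly, $Y_{\sigma^n}\ge\zeta_{\sigma^n}-1/n$. Conditions (ii) of Definition \ref{defsol} and the monotonicity of $\Ec$ now give
\begin{equation}\label{eps}
\Ec_{S,\tau\wedge\sigma^n}\big(I(\tau,\sigma^n)-1/n\big)\le Y_S\le\Ec_{S,\tau^n\wedge\sigma}\big(I(\tau^n,\sigma)+1/n\big).
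\end{equation}
By left semicontinuity, $\limsup_nI(\tau^n,\sigma)\le I(\tau^*,\sigma)$. Likewise $\liminf_nI(\tau,\sigma^n)\ge I(\tau,\sigma^*)$, where $\xi\le\zeta$ is used on $\{\tau=\sigma^*\}$.

The right-hand side of \eqref{eps} is at most the value at $S$ of the BSDE on $[0,T]$ with driver $g\one_{\{t\le\tau^n\wedge\sigma\}}$ and terminal condition $(I(\tau^n,\sigma)+1/n)\vee I(\tau^*,\sigma)$. This terminal condition tends to $I(\tau^*,\sigma)$ in $L^2$. The stability of BSDEs thus yields $Y_S\le\Ec_{S,\tau^*\wedge\sigma}(I(\tau^*,\sigma))$. The left-hand side is handled in the same way. \fproof

\section{An estimate of the gap between the value functions}\label{sec5}

When \eqref{crit} fails, the local defect $\rho$ still controls the difference of the two values.

\begin{proposition}
Let $\Lambda:=\esssup_{\tau\in\T_0}\rho_\tau$. In both games, for each $S\in\T_0$,
\[
\rho_S\ \le\ \oV(S)-\uV(S)\ \le\ \big(c\,E[\Lambda^2\mid\Fc_S]\big)^{1/2}\quad\text{a.s.},
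\]
where $c$ depends only on $L$ and $T$.
\end{proposition}

\dproof The lower bound follows from \eqref{gap}. We have $0\le\Lambda\le2\Theta$. Let $M$ be associated with $\Lambda$ by Lemma \ref{weight}, so that $M_S\ge\rho_S$. We show that $v:=\underline Y+M$ is an $\oH$-supersolution.

Condition (i) is clear. If $v\le\zeta-\varepsilon$ on $[S,\theta[$, the same is true of $\underline Y$, and (ii) follows from Lemma \ref{weight}. For (iii), we use \eqref{twocases}. On $\{\hat\xi_S\le\check\zeta_S\}$, we have $\oH_S(\hat v_S)=\uH_S(\hat v_S)\le\underline Y_S+M_S$, because $\uH_S$ is $1$-Lipschitz and $M$ is right-continuous. On $\{\hat\xi_S>\check\zeta_S\}$, we have $\oH_S(\hat v_S)=\underline Y_S+\rho_S\le v_S$.

Theorem \ref{comp} gives $\overline Y\le\underline Y+M$, and we conclude by applying \eqref{est2} to $M$. \fproof

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{bsdecomp}.}
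We follow the linearization argument of \cite{QS}, and check that $D$ need not be predictable. Suppose that $D$ is nondecreasing. Let $X=\Ec_{\cdot,\theta}(\Pi_\theta)$, and let $(Z',k')$ be the integrands of its martingale part. There exist bounded predictable processes $\alpha,\beta$, and a process $\gamma$ as in Assumption \ref{A}, such that $dt\otimes dP$-a.e.
\[
g(t,\Pi_t,Z_t,k_t)-g(t,X_t,Z'_t,k'_t)\ge\alpha_t(\Pi_t-X_t)+\beta_t(Z_t-Z'_t)+\langle\gamma_t,k_t-k'_t\rangle_\nu .
\]
Let $\Gamma_S=1$ and $d\Gamma_t=\Gamma_{t-}\big(\alpha_tdt+\beta_tdW_t+\int_{\bf E}\gamma_t(e)\tilde N(dt,de)\big)$. Then $\Gamma\ge0$ and $\sup_t\Gamma_t\in L^2$. In It\^o's formula for $\Gamma(\Pi-X)$, the process $D$ contributes
\[
-\Gamma_{t-}dD_t-d[\Gamma,D]_t=-\Gamma_t\,dD_t\le0,
\]
and the orthogonal parts contribute local martingales. Hence $\Gamma(\Pi-X)$ is a local supermartingale on $[S,\theta]$. Its supremum is integrable and it vanishes at $\theta$, so $\Pi_S\ge X_S$. If $D$ is nonincreasing, apply this to $-\Pi$ and $\tilde g$. \fproof

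\begin{lemma}\label{section}
Let $\phi$ be an optional process with values in $]-\infty,+\infty]$, and let $S\in\T_0$. Let $\ell$ be $\hat\phi_S$ or $\check\phi_S$, and suppose that it is finite on $\{S<T\}$. There exist $\theta_n\searrow S$ such that, a.s.\ on $\{S<T\}$, $\phi_{\theta_n}\to\ell$ and $\theta_{n+1}<\theta_n$ for large $n$.
\end{lemma}

\dproof Set $\theta_0:=T$. Given $\theta_{n-1}$, let $\theta'_n:=\theta_{n-1}\wedge(S+1/n)$. Since $\ell$ is $\Fc_S$-measurable, the set
\[
\{(\omega,t):S<t<\theta'_n,\ |\phi_t-\ell|\le1/n\}
\]
is optional. Its projection on $\Omega$ is $\{S<T\}$. By the optional section theorem \cite[IV.84]{DM}, there is a stopping time $\tau_n$, possibly infinite, whose graph lies in this set and such that $P(S<T,\ \tau_n=\infty)\le2^{-n}$. Set $\theta_n:=\tau_n\wedge\theta'_n$. By the Borel--Cantelli lemma, a.s.\ on $\{S<T\}$, we have $\theta_n=\tau_n$ for large $n$. The result follows. \fproof

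\end{document}
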